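# Uniqueness of ground states and Caffarelli–Kohn–Nirenberg extremals with three independent weights, and universal regional blow-up

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove uniqueness of the radially decreasing ground state of
$$-\operatorname{div}(|x|^\alpha|\nabla u|^{p-2}\nabla u)+|x|^\beta u^{q-1}=|x|^\gamma u^{r-1}\quad\text{in }\mathbb R^N \tag{1}$$
in every dimension, for all $p>1$, all $1\le q<r$ and all power weights, up to the scaling symmetry of the equation when it has one. The proof compares two solutions at equal logarithmic slopes and uses no shooting. It yields uniqueness of extremals for an open set of the six-parameter Caffarelli–Kohn–Nirenberg (CKN) family. We also show that radial extremals can fail to be unique when $\gamma>\beta$. Finally, for $\max\{-N,-2\}<\sigma<0$, we prove that all nontrivial solutions of $u_t=\Delta u^m+|x|^\sigma u^m$ with nonnegative data in $L^1\cap L^\infty$ blow up with the same profile and on the same ball.

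## 1. Results

Throughout, $N\ge1$, $p>1$, $p'=p/(p-1)$ and $1\le q<r$. Put
$$P(u)=\int|x|^\alpha|\nabla u|^p,\qquad Q(u)=\int|x|^\beta|u|^q,\qquad R(u)=\int|x|^\gamma|u|^r,$$
$$h=N+\alpha-p,\qquad b=N+\beta,\qquad c=N+\gamma .$$
We regard radial functions as functions of $t=\log|x|$, and a dot denotes $d/dt$. With the flux $F=-e^{ht}|\dot u|^{p-2}\dot u$, equation (1) becomes
$$\dot F=e^{ct}u^{r-1}-e^{bt}u^{q-1}. \tag{2}$$

A **ground state** is a bounded radial function $u\ge0$, $u\not\equiv0$, of class $C^1$ in $t\in\mathbb R$, such that $P,Q,R$ are finite, (2) holds on $\{u>0\}$, and $F\to0$ as $t\to-\infty$. No minimality is assumed, and compact support is allowed.

We use three conditions:

- **(H)** $\max\{0,h\}<c\le b$, that is, $\max\{-N,\alpha-p\}<\gamma\le\beta$.
- **(M)** $d:=h/p+b/p'\ge0$, with $d>0$ if $b=c$.
- **(S)** $h/p<c/r$ (subcriticality).

Condition (H) is necessary for a non-increasing ground state to exist. Indeed, integrating (2) from $-\infty$ shows that $F\ge0$ requires $c\le b$, that $F\to0$ requires $c>0$, and that boundedness of $u$ requires $c>h$. Given (H), condition (M) is automatic if $N+\alpha\ge p$, or if $N\ge2$ and $\alpha,\beta\ge0$.

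**Theorem 1.** *Assume (H), and let $D=(r-p)(b-h)-(q-p)(c-h)$.*

*(a) If $D\ne0$, there is at most one non-increasing ground state. If $D=0$, any two are related by $u_2(x)=\mu u_1(\lambda x)$ with $\mu,\lambda>0$.*

*(b) If (M) holds, every ground state is non-increasing. If also $D\ne0$, a ground state exists if and only if (S) holds.*

We have $D>0$ whenever $r\ge p$. When $D=0$, equation (1) has a scaling symmetry.

The CKN inequalities [6] bound from below the quotient
$$\mathcal S(u)=P(u)^{a/p}\,Q(u)^{(1-a)/q}\,R(u)^{-1/r},\qquad \frac cr=a\,\frac hp+(1-a)\frac bq .$$
It is invariant under $u\mapsto\mu u(\lambda x)$. Under (H), condition (S) says exactly that $a\in(0,1)$.

Let $X_{\rm rad}$ be the space of radial functions, locally absolutely continuous in $t$, with $P+Q<\infty$. For $\alpha>-N$, let $X$ be the completion of $C_c^\infty(\mathbb R^N)$ in the norm $P^{1/p}+Q^{1/q}$. For non-radial functions we use one more condition:

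- **(I)** For some $\ell\in[\gamma,\beta]$ and $k=\alpha/p+\ell/p'$, centred balls minimize $\int_{\partial\Omega}|x|^k$ among sets with given $\int_\Omega|x|^\ell$.

By the classical isoperimetric inequality, (I) holds if $\alpha=0$ and $\gamma\le0\le\beta$. It also holds in the ranges of [1], for instance if $N\ge2$, $k\le\ell+1$ and $\ell(N-1)/N\le k\le0$. By the recent preprint [10], it holds if $N\ge3$, $k\ge0$ and $0<(\ell+1-k)(k+N-1)\le N-1$.

**Theorem 2.** *Assume (H), (M) and (S).*

*(a) The infimum of $\mathcal S$ on $X_{\rm rad}$ is positive and is attained by a bounded non-increasing function $U\ge0$. The minimizers are exactly the functions $\pm\mu U(\lambda x)$.*

*(b) If also $\alpha>-N$, $\gamma<\beta$ and (I) holds, then $U$ minimizes $\mathcal S$ on $X$, and every minimizer satisfies $|u|=\mu U(\lambda x)$.*

Uniqueness does not extend to the whole CKN family, even among radial functions.

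**Theorem 3.** *For every $N\ge1$ there are $1<p<q<r$, $a\in(0,1)$ and weights with $\gamma>\beta$ with the following properties. The CKN inequality holds on $C_c^\infty(\mathbb R^N)$, and $\mathcal S$ has two positive minimizers in $X_{\rm rad}$ that are not related by multiplication and dilation.*

For the last result let $m>1$ and $\max\{-N,-2\}<\sigma<0$. By Theorem 1, the equation
$$-\Delta v+v^{1/m}=|x|^\sigma v \tag{3}$$
has a unique ground state $V$. Its support is a closed ball (Lemma 7). By [13], for every $u_0\in L^1\cap L^\infty$ with $u_0\ge0$, $u_0\not\equiv0$, the solution of
$$u_t=\Delta u^m+|x|^\sigma u^m,\qquad u(0)=u_0, \tag{4}$$
blows up at a finite time $T$.

**Theorem 4.** *For every such $u_0$, with no symmetry or support assumption,*
$$\big((m-1)(T-t)\big)^{1/(m-1)}u(t)\longrightarrow V^{1/m}\qquad\text{as }t\uparrow T,$$
*uniformly on $\mathbb R^N$ and in $L^{m+1}$. The blow-up set is exactly $\operatorname{supp}V$.*

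### Previous results

Without weights, uniqueness is due to Kwong [14] for $p=q=2$ and to Serrin and Tang [19] for $p<N$. The range $p\ge N$ was completed by Pucci, Zhang and Zhong [18]. Equal weights $\beta=\gamma$ reduce to an unweighted equation in a fractional dimension; see [11, 17].

For $\beta\ne\gamma$, the results I know require $p=2$ and one linear term. Yanagida [21] and Shioji and Watanabe [20] treat $p=q=2$. Iagar and Laurençot [12] treat $p=r=2$ with $\alpha=\beta=0$, which is (3). They note that uniqueness of CKN extremals was otherwise known mainly when the extremals are explicit, as in [9, 15]. Theorem 1 leaves all six parameters free.

The paper [12] names the description of blow-up for (4) as the goal towards which its result is a step. Theorem 4 provides that description. The unweighted case $\sigma=0$ is treated in [7].

We do not treat $q\ge r$. We also leave open whether the phenomenon of Theorem 3 can occur for $p=2$.

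### Method

The monotonicity of the logarithmic slope $-\dot u/u$ already plays a role in [14]. Here we use the slope as the independent variable, which turns the equation into an order-preserving planar system. The proof of monotonicity borrows the sliding idea of [4]. The last step for $q>p$ adapts the monotone separation idea of Peletier and Serrin [16].

## 2. Properties of a ground state

We assume (H) in Sections 2–4.

### 2.1. Under (M), ground states are non-increasing

Let $(t_-,t_+)$ be a component of $\{u>0\}$ and put
$$\mathcal E=\tfrac1{p'}e^{(h-b)t}|\dot u|^p+\tfrac1re^{(c-b)t}u^r-\tfrac1qu^q .$$
By (2),
$$\dot{\mathcal E}=-d\,e^{(h-b)t}|\dot u|^p-\tfrac{b-c}{r}e^{(c-b)t}u^r\le0 .$$
Also $\mathcal E\to0$ as $t\to t_+$. This follows from $u\in C^1$ if $t_+<\infty$, and from the integrability of $e^{bt}\mathcal E$ otherwise. Since $u$ is not constant near $t_+$, (M) gives $\mathcal E>0$ on $(t_-,t_+)$. As $\mathcal E$ would vanish at a finite $t_-$, we get $t_-=-\infty$.

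At a zero of $F$, the inequalities $\mathcal E>0$ and $r>q$ give $\dot F>0$. So if $F(t_0)<0$, then $F<0$ on $(-\infty,t_0]$. On that interval (2) gives $|F|\le Ce^{bt}$, so the first term of $\mathcal E$ tends to $0$ as $t\to-\infty$. Since $F(-\infty)=0$, there are $t_j\to-\infty$ with $\dot F(t_j)<0$. At these points the other two terms of $\mathcal E$ have negative sum.

Thus $\limsup\mathcal E(t_j)\le0$, which is impossible for a positive non-increasing function. Hence $F\ge0$.

### 2.2. The autonomous system

From now until the end of Section 3, ground states are non-increasing and (M) is not assumed. Then $\{u>0\}=(-\infty,\bar t)$ with $\bar t\le\infty$, and $u\to0$ as $t\to\bar t$. The function
$$\eta=(c-b)t+(r-q)\log u$$
is non-increasing and tends to $-\infty$ at $\bar t$. Moreover $\dot F=e^{bt}u^{q-1}(e^\eta-1)$.

Since $F\ge0$, $F\not\equiv0$ and $F(-\infty)=0$, we have $\eta>0$ near $-\infty$. So $F$ first increases, is afterwards non-increasing, and is strictly decreasing near $\bar t$. Therefore $F$ is positive and bounded on $(-\infty,\bar t)$. In particular $u$ is smooth there, $\dot u<0$, and $\eta$ has a unique zero $\tau$.

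Introduce the Emden–Fowler variables
$$\xi=-\dot u/u,\quad W=\xi^{p-1},\quad Y=e^{(c-h)t}u^{r-p},\quad Z=e^{(b-h)t}u^{q-p},$$
and put $E=Y-Z=(e^\eta-1)Z$. Define four functions of $W$:
$$K=W\big((p-1)\xi-h\big),\qquad f=c-h-(r-p)\xi,\qquad g=b-h-(q-p)\xi,$$
$$\nu=g-f=b-c+(r-q)\xi>0 .$$
The set $\{K>0\}$ is an interval $(W_0,\infty)$, on which $K$ is increasing. Equation (2) gives
$$\dot W=K+E,\qquad \dot Y=fY,\qquad \dot Z=gZ, \tag{5}$$
and hence
$$\dot\eta=-\nu,\qquad \dot E=fE-\nu Z=gE-\nu Y. \tag{6}$$

As $t\to-\infty$ we have $\dot F\sim\kappa e^{ct}$ for some $\kappa>0$. Since $W=Fe^{-ht}u^{1-p}$ and $E/W=\dot F/F$, it follows that
$$W\to0,\qquad E/W\to c,\qquad (K+E)/W\to c-h>0 . \tag{7}$$

### 2.3. The Pohozaev function

Put $k_r=c/r-h/p$ and $k_q=b/q-h/p$, so that $k_r<k_q$. Let
$$J=e^{ht}u^p\Big(\frac Kp+\frac Yr-\frac Zq\Big)=\frac{e^{ht}|\dot u|^p}{p'}-\frac hp\,uF+\frac{e^{ct}u^r}{r}-\frac{e^{bt}u^q}{q}.$$
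From (5) and $K'(W)=p\xi-h$ we obtain
$$\dot J=k_re^{ct}u^r-k_qe^{bt}u^q=e^{bt}u^q(k_re^\eta-k_q). \tag{8}$$

The product $uF$ tends to $0$ at both ends of $(-\infty,\bar t)$. So does $J$. At a finite end this follows from $u\in C^1$. At an infinite end it follows from the integrability of $\dot J$ and of $J+\frac hpuF$.

Integrating the derivatives of $uF$ and $J$ gives $R=P+Q$ and $k_rR=k_qQ$. Hence $k_rP=(k_q-k_r)Q>0$. This proves that **(S) is necessary**, and that $0<k_r<k_q$. By (8), $\dot J$ changes sign once, from positive to negative. Therefore
$$J>0\quad\text{on }(-\infty,\bar t).$$
With $j=J/(e^{bt}u^q)>0$, the definition of $J$ reads
$$K=pZ\Big(j+\frac1q-\frac{e^\eta}{r}\Big). \tag{9}$$
In particular $K>0$ for $t\ge\tau$.

### 2.4. The slope is a coordinate

Define $W_*$ by $\{g>0\}=(0,W_*)$. Thus $W_*=\infty$ if $q\le p$, and $W_*<\infty$ if $q>p$.

**Lemma 5.** *We have $\dot W(t)>0$ whenever $t\le\tau$ or $W(t)\le W_*$. The set $\{t:W(t)<W_*\}$ is an initial interval, which $W$ maps diffeomorphically onto $(0,W_*)$. If $q>p$, then $\sup Z=\lim_{W\uparrow W_*}Z<\infty$.*

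*Proof.* **The interval $t\le\tau$.** Here $E\ge0$, so once $W>W_0$, the function $W$ increases strictly up to $\tau$. By (9), $W(\tau)>W_0$ and $\dot W(\tau)>0$.

Suppose there are pairs $s<t\le\tau$ with $W(s)\ge W(t)$. For every such pair $W(t)\le W_0$, so $t$ stays away from $\tau$. By (7), $\dot W>0$ near $-\infty$, so $t$ is bounded below. Then $W(s)$ is bounded away from $0$, so $s$ is bounded below too. Hence some pair maximizes $\delta=t-s>0$.

By maximality, $W(\cdot+\delta)-W(\cdot)$ is nonnegative near $s$ and vanishes at $s$. Thus
$$W(t)=W(s),\qquad \dot W(t)=\dot W(s),\qquad \ddot W(t)\ge\ddot W(s).$$
By (5), $E(t)=E(s)>0$. Since $Z=E/(e^\eta-1)$ and $0<\eta(t)<\eta(s)$, we have $Z(t)>Z(s)$. But
$$\ddot W=K'(W)\dot W+fE-\nu Z,$$
so $\ddot W(t)<\ddot W(s)$, a contradiction.

Therefore $\dot W\ge0$. At a zero of $\dot W$ we would have $\ddot W=0$, hence $\dot E=0$, hence $\dot Z>0$. Then $\dddot W=-\nu\dot Z<0$, which is impossible at a minimum of $\dot W$.

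**The interval $t>\tau$.** If $W$ is bounded near $\bar t$, then $\bar t=\infty$. In that case $Z$ cannot tend to $\infty$, since otherwise $\dot W=K-(1-e^\eta)Z\to-\infty$. As $\dot Z=gZ$, it follows that
$$\limsup_{t\to\bar t}W\ge W_*. \tag{10}$$

At any point with $t>\tau$, $W\le W_*$ and $\dot W=0$, (6) gives $\ddot W=gE-\nu Y<0$. So if $W\le W_*$ and $\dot W\le0$ at some $t>\tau$, then $\dot W<0$ at all later times. This contradicts (10).

The first assertion follows, and with (10) so does the second. The function $Z$ increases while $W<W_*$ and decreases afterwards. If $W_*$ is finite and never reached, then $Z$ is bounded by the observation preceding (10). ∎

## 3. Proof of Theorem 1(a)

**Lemma 6.** *Let $(A,B)\not\equiv(0,0)$ solve $A'=a_{11}A+a_{12}B$, $B'=a_{21}A$ on an interval, with continuous coefficients and $a_{12},a_{21}>0$. If $AB\ge0$ at some point, then $AB>0$ at all later points.*

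*Proof.* The pair never vanishes, and $(AB)'-a_{11}AB=a_{12}B^2+a_{21}A^2>0$. ∎

We apply this three times to differences of solutions of planar systems. In each case the coefficients come from the mean value formula.

Let $u_1,u_2$ be non-increasing ground states. If their trajectories for (5) meet, they agree up to a time shift. Then $u_2(x)=\mu u_1(\lambda x)$ with $\mu^{r-p}=\lambda^{c-h}$ and $\mu^{q-p}=\lambda^{b-h}$. When $D\ne0$, this forces $\mu=\lambda=1$. So we assume that the trajectories are disjoint and derive a contradiction.

### Step 1. The solutions are ordered at equal slopes

By Lemma 5, $E_i$ and $Z_i$ are functions of $W\in(0,W_*)$. They satisfy $K+E_i>0$ and
$$\frac{dE}{dW}=\frac{fE-\nu Z}{K+E},\qquad \frac{d\log Z}{dW}=\frac{g}{K+E}. \tag{11}$$
Lemma 6 applies to $A=E_1-E_2$ and $B=\log(Z_2/Z_1)$. So either $AB>0$ throughout, or $AB<0$ near $W=0$.

Suppose the latter, and label the solutions so that $B>0>A$ near $0$. There $B$ is decreasing, so $B\ge B_0>0$ near $0$. Consider
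$$\frac{d\log E}{dW}=\frac f{K+E}-\frac{\nu Z}{E(K+E)} .$$
For small $W$ we have $f>0$, so the first fraction is smaller for $u_2$ than for $u_1$. By (7), the second fraction is larger for $u_2$, by a factor $e^B(1+o(1))>1$. So $\log(E_2/E_1)$ is decreasing near $0$. It tends to $0$ as $W\to0$, by (7). Hence $E_2<E_1$ near $0$, contradicting $A<0$.

After relabelling, we conclude that
$$E_2<E_1,\qquad Z_2>Z_1,\qquad Z_2/Z_1\text{ is increasing}\qquad\text{on }(0,W_*). \tag{12}$$

### Step 2. The case $q\le p$

Here $\xi\uparrow\infty$ as $t\to\bar t$. The logarithmic derivative of $e^{bt}u^q$ is $b-q\xi$. Integrating (8) from $t$ to $\bar t$ therefore gives, for large $\xi$,
$$0<j\le\frac{k_q}{q\xi-b}\longrightarrow0 .$$
By (9), $K(W)/Z_i(W)\to p/q$ as $W\to\infty$ for both solutions. So $Z_2/Z_1\to1$, contradicting (12).

### Step 3. The case $q>p$

By (12) and Lemma 5,
$$\sup Z_2>\sup Z_1. \tag{13}$$

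Let $\hat W=\min_iW_i(\tau_i)$. By Lemma 5, $W$ is also a coordinate on $(0,\hat W]$. On $(0,\hat W)$ we have $E_i,\eta_i>0$ and
$$\frac{dE}{dW}=\frac{E}{K+E}\Big(f-\frac\nu{e^\eta-1}\Big),\qquad \frac{d\eta}{dW}=-\frac\nu{K+E}.$$
Lemma 6 applies to $(E_1-E_2,\ \eta_1-\eta_2)$. Both entries are positive near $0$, by (12) and $e^\eta-1=E/Z$. So they stay positive, and the second is increasing.

Thus $\eta_1>\eta_2$ on $(0,\hat W]$. Consequently, every value $\eta\ge0$ taken by $u_2$ is also taken by $u_1$, and at a larger value of $W$.

Now use $\theta=-\eta$ as the independent variable. It is a coordinate along each entire trajectory, and
$$\frac{dW}{d\theta}=\frac{K-(1-e^{-\theta})Z}{\nu},\qquad \frac{d\log Z}{d\theta}=\frac g\nu .$$
The functions $g/\nu$, $1/\nu$ and $(b-q\xi)/\nu$ have negative derivatives in $\xi$, because $r>q>p$ and (H) holds.

Put $A=W_1-W_2$ and $B=\log(Z_2/Z_1)$, now at equal $\theta$. Then $B'$ is a positive multiple of $A$, and Lemma 6 applies for $\theta>0$. We have just shown that $A>0$ for $\theta\le0$. By (13), $B$ is positive somewhere.

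If $B(0)>0$, then $A,B>0$ for small $\theta>0$. If $B(0)\le0$, then $B\le0$ for $\theta\le0$, so there is a point $\theta>0$ at which $B>0$ and $B'>0$. In both cases Lemma 6 gives
$$W_2<W_1\quad\text{and}\quad Z_2>Z_1\qquad\text{for all large }\theta. \tag{14}$$

Integrating (8) up to $\bar t$ yields
$$j_i(\theta)=\int_\theta^\infty\frac{k_q-k_re^{-s}}{\nu_i(s)}\exp\Big(\int_\theta^s\frac{b-q\xi_i}{\nu_i}\Big)\,ds .$$
For large $\theta$, (14) therefore gives $j_2>j_1$. By (9), $K(W_2)>K(W_1)>0$. Since $K$ is increasing where it is positive, $W_2>W_1$. This contradicts (14). ∎

## 4. Proof of Theorems 2 and 1(b)

**Existence.** Since $k_q\ne0$, we may normalize $u\in X_{\rm rad}$ by $P=Q=1$. Hölder's inequality and $d\ge0$ give
$$|u(t)|^{1+q/p'}\le C\int_t^\infty|u|^{q/p'}|\dot u|\le Ce^{-dt}.$$
By (M), it follows that
$$\int_L^\infty e^{ct}|u|^r\,dt\le C\sup_{t\ge L}e^{(c-b)t}|u|^{r-q}\longrightarrow0\qquad(L\to\infty),$$
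uniformly in $u$. Fix $\mu_0$ with $\max\{0,h/p\}<\mu_0<c/r$. Hölder's inequality on $(t,0)$ gives $|u(t)|\le Ce^{-\mu_0t}$ for $t\le0$.

So $R$ is bounded, and both of its tails are uniformly small. A minimizing sequence is bounded in $W^{1,p}_{\rm loc}(\mathbb R)$, so a subsequence converges locally uniformly. Along it $R$ converges, while $P$ and $Q$ are lower semicontinuous. The limit is a minimizer.

**Minimizers are ground states.** Let $u\ge0$ be a minimizer with $P=Q=1$. Vary $u$ by smooth functions that are constant near $-\infty$ and vanish near $+\infty$. This gives
$$\dot F=\Lambda_re^{ct}u^{r-1}-\Lambda_qe^{bt}u^{q-1},\qquad F(-\infty)=0,$$
where $\Lambda_r=1/(aR)$ and $\Lambda_q=(1-a)/a$. These constants are the same for all normalized minimizers.

If $q=1$, we use $|Q(u+\varepsilon\varphi)-Q(u)|\le|\varepsilon|Q(\varphi)$ and the Hahn–Banach theorem. The equation then holds with $u^{q-1}$ replaced by a function that is bounded by $1$ and equals $1$ on $\{u>0\}$. In all cases $F$ is continuous, so $u\in C^1$.

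To prove boundedness, suppose that $u\le Ce^{-\mu t}$ for $t\le0$, with $0<\mu\le\mu_0$. Then $F\le Ce^{(c-(r-1)\mu)t}$, and so $-\dot u\le Ce^{-\mu_1t}$, where
$$\mu-\mu_1=\frac{c-h-(r-p)\mu}{p-1}.$$
The right side is positive at $\mu=0$ and at $\mu=\mu_0$, so it has a positive lower bound on $[0,\mu_0]$. After finitely many iterations the exponent is negative, and $u$ is bounded.

**Uniqueness.** Sections 2 and 3 are unchanged if $e^{ct}$ and $e^{bt}$ are multiplied by positive constants, which are absorbed into $Y$ and $Z$. Hence nonnegative minimizers are non-increasing and unique up to scaling. If $u$ is any minimizer, then so is $|u|$. The set $\{|u|>0\}$ is an interval, so $u$ has one sign. This proves Theorem 2(a).

If $D\ne0$, a rescaling makes $\Lambda_r=\Lambda_q=1$. Together with Sections 2.1 and 2.3, this proves Theorem 1(b).

**Non-radial functions.** Truncating $U$ near its maximum and near $0$ shows that $U\in X$. For $u\in X$, let $u^*$ be the radially decreasing rearrangement of $|u|$ with respect to $|x|^\ell dx$.

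Since $pk-(p-1)\ell=\alpha$, condition (I) gives the weighted Pólya–Szegő inequality $P(u^*)\le P(u)$. This is the standard coarea argument for smooth $u$ (see [1, Section 8]), and it extends to $X$ by lower semicontinuity.

The function $|x|^{\gamma-\ell}$ is non-increasing and $|x|^{\beta-\ell}$ is non-decreasing. By the layer-cake formula, $R(u^*)\ge R(u)$ and $Q(u^*)\le Q(u)$. Hence $\mathcal S(u)\ge\mathcal S(u^*)\ge\mathcal S(U)$.

As $\gamma<\beta$, one of these two functions is strictly monotone. Equality therefore forces almost every superlevel set of $|u|$ to be a centred ball. Thus $|u|=u^*$, and part (a) applies. ∎

## 5. Proof of Theorem 3

Take $h=p$, $b=q$ and $c=r$, so that $\gamma>\beta$. The scaling relation then holds for every $a$. By the theorem of [6], the CKN inequality holds on $\mathbb R^N$ provided
$$0\le\frac ap+\frac{1-a}q-\frac1r\le\frac aN. \tag{15}$$
Let $q=1+1/n$ and $r=1+2/n$, with $n\ge10N$ large. We will take $p$ close to $1$, and always assume $p'\ge16n$, so that $p<q$.

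For $w=e^tu$ we have, dropping the area of the sphere,
$$P=\int_{\mathbb R}|\dot w-w|^p,\qquad Q=\int_{\mathbb R}|w|^q,\qquad R=\int_{\mathbb R}|w|^r .$$
The space $X_{\rm rad}$ corresponds to $W^{1,p}(\mathbb R)$. It suffices to consider $w\ge0$.

**Step 1. A minimax value equals an area.** For $z>0$ let $I_z=P/p+2zQ-R$. Its Lagrangian $L$ has the Hamiltonian
$$H(w,\pi)=\pi w+|\pi|^{p'}/p'-2zw^q+w^r .$$
The function $\min_\pi H=-w^p/p-2zw^q+w^r$ is negative exactly on an interval $(0,\bar w)$, and $\bar w$ is a simple zero. Hence $\{w>0,\ H<0\}$ is the region between two graphs $\pi_-(w)<\pi_+(w)$ over $(0,\bar w)$. Let $\mathcal A_p(z)$ be its area.

Given $w\ne0$, choose $\lambda$ so that $\max\lambda w=\bar w$. Apply Young's inequality $L\ge\pi\dot w-H$ to $\lambda w$, using $\pi_+$ before a maximum point and $\pi_-$ after it. This gives $I_z(\lambda w)\ge\mathcal A_p(z)$.

The curve $\{H=0,\ w>0\}$ contains no equilibrium, so it is an orbit $w_z$ of the Hamiltonian system. At its two ends $\dot w_z/w_z$ tends to $1$ and to $1-p'$, so $w_z$ decays exponentially. Equality holds in Young's inequality along this orbit, so $I_z(w_z)=\mathcal A_p(z)$.

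Since $w_z$ is a critical point of $I_z$ and $r>q>p$, the function $\lambda\mapsto I_z(\lambda w_z)$ is maximal at $\lambda=1$. Thus
$$\mathcal A_p(z)=\min_{w\ne0}\max_{\lambda>0}I_z(\lambda w),$$
and $w_z$ attains the minimum.

**Step 2. Reduction to one variable.** For $\theta\in[n/2,4n/5]$ put
$$\Phi(P,Q,R)=\inf_{z>0}z^{-\theta}\max_{\lambda>0}\big(\lambda^pP/p+2z\lambda^qQ-\lambda^rR\big).$$
This function is homogeneous of degree $1$ in $(P,Q,R)$ and of degree $\theta$ in $Q$. It is also invariant under $(P,Q,R)\mapsto(s^pP,s^qQ,s^rR)$. These three properties force $\Phi=C\,\mathcal S^{p\kappa+q\theta}$ for a constant $C\ge0$, where
$$\kappa=\frac{r-(r-q)\theta}{r-p}>\frac n{10},\qquad a=\frac{p\kappa}{p\kappa+q\theta}.$$
The middle term in (15) equals $a/(p\kappa)$, so (15) holds.

By Step 1, $\inf_w\Phi=\inf_zz^{-\theta}\mathcal A_p(z)$. This is positive by (16) below, so $C>0$. Each minimizing $z$ therefore gives a minimizer $w_z$ of $\mathcal S$.

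If $w_{z'}$ is a translate of $\lambda w_z$, subtracting the two Euler–Lagrange equations gives $\lambda=1$ and $z=z'$. So it suffices to find $\theta$ for which two different values of $z$ minimize.

**Step 3. The limit $p\downarrow1$.** With $v=w^{1/n}$, the condition $H<0$ reads
$$\pi+\frac{|\pi|^{p'}}{p'w}<2zv-v^2 .$$
By dominated convergence, $\mathcal A_p(z)$ is continuous in $z$, and as $p\downarrow1$ it tends to
$$\mathcal A_1(z)=\int_0^\infty\min\{2,(1+2zv-v^2)_+\}\,d(v^n).$$
We can write this as
$$\mathcal A_1(z)=\int_0^\infty(1+2zv-v^2)_+\,d(v^n)-\int_0^\infty(2zv-v^2-1)_+\,d(v^n).$$
The first integral is smooth in $z$. The second vanishes for $z\le1$ and is asymptotic to a positive multiple of $(z-1)^{3/2}$ as $z\downarrow1$. Hence $\zeta\mapsto\log\mathcal A_1(e^\zeta)$ is not convex on $[-\frac14,\frac14]$. For $p$ near $1$, neither is
$$\psi(\zeta)=\tfrac1n\log\mathcal A_p(e^\zeta).$$

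Let $v_0=z+\sqrt{1+z^2}$. Then $\mathcal A_1\le2v_0^n$. By concavity, $1+2zv-v^2\ge1/n$ whenever $w\le v_0^n/4$. Since $p'\ge16n$, the set $\{H<0\}$ contains the rectangle $v_0^n/8<w<v_0^n/4$, $-1<\pi<-1+\frac1{2n}$. Thus
$$\mathcal A_p(z)\ge\frac{v_0^n}{16n}\qquad\text{for all }z>0. \tag{16}$$

Put $\vartheta=\theta/n$ and $\psi_0(\zeta)=\log v_0(e^\zeta)$. The strictly convex function $\psi_0-\vartheta\zeta$ has its minimum at $-\frac12\log3<-\frac14$ when $\vartheta=\frac12$, and at $\log\frac43>\frac14$ when $\vartheta=\frac45$.

For $p$ near $1$ we have $\mathcal A_p\le3v_0^n$ at these two points. By (16), for these two values of $\vartheta$, every minimizer of $\psi-\vartheta\zeta$ minimizes $\psi_0-\vartheta\zeta$ up to an error $\frac1n\log(48n)$. Fix $n$ large, and then $p$ near $1$. The minimizers then lie below $-\frac14$ for $\vartheta=\frac12$ and above $\frac14$ for $\vartheta=\frac45$.

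Suppose the minimizer were unique for every $\vartheta\in[\frac12,\frac45]$. By the uniform coercivity given by (16), it would depend continuously on $\vartheta$, and so would cover $[-\frac14,\frac14]$. Then $\psi$ would have a supporting line at each point of this interval, and would be convex there. This is a contradiction. ∎

## 6. Proof of Theorem 4

In this section $t$ denotes time and $q=(m+1)/m$.

**Lemma 7.** *Let $v\in H^1\cap L^q$ be a bounded, uniformly continuous weak solution of (3), with $v\ge0$ and $v\not\equiv0$. Then $v$ has compact support, and $v=V$.*

*Proof.* We have $v\to0$ at infinity, so $\Delta v\ge\frac12v^{1/m}$ for large $|x|$. For a small fixed $\varepsilon$, the function $\varepsilon|x-x_0|^{2m/(m-1)}$ satisfies the reverse inequality. Comparison on $B_1(x_0)$ gives $v(x_0)=0$ for large $|x_0|$.

We now move planes, as in [4]. For $\lambda>0$ let $\Sigma_\lambda=\{x_1>\lambda\}$, and let $v_\lambda$ be the reflection of $v$ in $\partial\Sigma_\lambda$. In $\Sigma_\lambda$ the reflected weight is strictly larger than $|x|^\sigma$. Testing the two equations with $z_\lambda=(v-v_\lambda)_+1_{\Sigma_\lambda}$ gives
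$$\int|\nabla z_\lambda|^2\le\lambda^\sigma\int z_\lambda^2 .$$
By the Faber–Krahn inequality, $z_\lambda=0$ whenever $|\{z_\lambda>0\}|$ is small, locally uniformly in $\lambda$.

The set $\{\lambda>0:z_\lambda=0\}$ is closed in $(0,\infty)$ and contains all large $\lambda$. Let $\lambda_0$ belong to it. Then $v<v_{\lambda_0}$ on $\Sigma_{\lambda_0}\cap\{v>0\}$. Indeed, near a point of equality $-\Delta(v_{\lambda_0}-v)$ would have a positive lower bound, which excludes an interior minimum. By dominated convergence, $|\{z_\lambda>0\}|\to0$ as $\lambda\to\lambda_0$. So the set is also open, and equals $(0,\infty)$.

The same holds in every direction, so $v(x)\le v(y)$ whenever $|y|<|x|$. Hence $v$ is a non-increasing ground state, and Theorem 1 applies. ∎

We use two known results.

1. By [13, Section 2], the maximal solution of (4) satisfies $u\in L^\infty_{\rm loc}([0,T);L^1\cap L^\infty)$ and $\nabla u^m\in L^2_{\rm loc}([0,T);L^2)$. Such solutions obey the comparison principle. Moreover $T<\infty$ and $\limsup_{t\uparrow T}\|u(t)\|_\infty=\infty$.
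2. Let $w\ge0$ be a bounded weak solution of $w_s=\Delta w^m+\phi$ in a cylinder, with $\phi\in L^\infty_sL^\kappa_x$ and $\kappa>\max\{1,N/2\}$. Then $w$ has an interior modulus of continuity that depends on $w$ and $\phi$ only through these two bounds [8, 2].

Write
$$v=u^m,\quad y=u^{(m+1)/2},\quad \mathcal L=\Delta+|x|^\sigma,\quad \mathcal G(v)=\langle\mathcal Lv,v\rangle,$$
and put $M(t)=\int u^{m+1}$ and $G(t)=\mathcal G(v(t))$. The operator $\mathcal L:H^1\to H^{-1}$ is bounded and symmetric. The CKN and Young inequalities give
$$\int|x|^\sigma v^2\le\tfrac12\|\nabla v\|_2^2+C\|v\|_q^2 . \tag{17}$$

**Step 1. $M$ controls the supremum.** Following [3], compare $u$ with the solution $\lambda u(\lambda^{m-1}t,x)$ for $\lambda>1$. This shows that $t^{1/(m-1)}u$ is non-decreasing in $t$. Hence $M>0$, and $-\mathcal Lv\le Cv^{1/m}\le C(1+v)$ for a.e. $t\ge T/2$.

If $\Gamma$ is the kernel of $(1-\Delta)^{-1}$, it follows that
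$$v\le\Gamma*\big((|x|^\sigma+C)v\big)+C .$$
Since $\sigma>\max\{-N,-2\}$, the functions $\Gamma(x-\cdot)(|\cdot|^\sigma+C)$ are bounded in $L^\kappa$, uniformly in $x$, for $\kappa>1$ close to $1$. So $\|v\|_\infty\le C\|v\|_{\kappa'}+C$. Interpolation between $L^q$ and $L^\infty$ yields
$$\|v(t)\|_\infty\le C\big(1+M(t)^{1/q}\big). \tag{18}$$
In particular $M$ is unbounded as $t\uparrow T$.

**Step 2. The blow-up rate.** Let $v_\varepsilon(t)=\varepsilon^{-1}\int_t^{t+\varepsilon}v$, and let $\delta_\varepsilon$ denote the forward difference quotient in time. Then $\mathcal Lv_\varepsilon=\delta_\varepsilon u$, so
$$\frac d{dt}\mathcal G(v_\varepsilon)=2\int\delta_\varepsilon u\,\delta_\varepsilon v\ge c_m\|\delta_\varepsilon y\|_2^2,\qquad c_m=\frac{8m}{(m+1)^2}.$$
Let $\varepsilon\to0$. We find that $y\in H^1_{\rm loc}((0,T);L^2)$, and that $G$ agrees a.e. with a non-decreasing function. Together with the usual identity obtained by testing (4) with $v$, this gives
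$$dG\ge c_m\|y_t\|_2^2\,dt,\qquad M'=(m+1)G . \tag{19}$$

Since $M'=2\int yy_t$, the Cauchy–Schwarz inequality gives $dG\ge2mG^2M^{-1}dt$. So the quotient $GM^{-2/q}$ is non-decreasing, as in [5]. By (17), it has a finite limit $L$ as $t\uparrow T$.

The positive function $\Theta=M^{-(m-1)/(m+1)}$ satisfies $\Theta'=-(m-1)GM^{-2/q}$, so it is concave. By Step 1, it tends to $0$ at $T$. Therefore $L>0$ and $\Theta\sim L(m-1)(T-t)$.

**Step 3. Convergence.** Put
$$s=-\frac{\log(T-t)}{m-1},\qquad w=\big((m-1)(T-t)\big)^{1/(m-1)}u .$$
Then $w_s=\mathcal Lw^m-w$. By Step 2, both $\tilde M=\int w^{m+1}$ and $\tilde G=\mathcal G(w^m)$ tend to
$$M_\infty=L^{-(m+1)/(m-1)}>0,$$
the latter outside a null set of times.

By (17) and (18), $w^m$ is bounded in $H^1\cap L^q\cap L^\infty$ for large $s$. By the regularity result above, $w$ is uniformly continuous on $[s_0,\infty)\times\mathbb R^N$. In the new variables, (19) gives
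$$d\Big(\tilde G-\frac{2m}{m+1}\tilde M\Big)\ge c_m\big\|\partial_sw^{(m+1)/2}\big\|_2^2\,ds ,$$
so the right side is integrable on $[s_0,\infty)$.

Let $s_j\to\infty$. Along a subsequence, $w(s_j+\cdot)$ converges locally uniformly to a limit $w_\infty$, which does not depend on $s$. So $v_\infty=w_\infty^m$ solves (3).

The integrals $\int|x|^\sigma w^{2m}$ converge to $\int|x|^\sigma v_\infty^2$, because the weight is locally integrable and vanishes at infinity. Lower semicontinuity, equation (3) and Fatou's lemma now give
$$M_\infty\le\mathcal G(v_\infty)=\int v_\infty^q\le M_\infty .$$
Hence $v_\infty\not\equiv0$, and $v_\infty=V$ by Lemma 7. The $L^{m+1}$ norms also converge, so $w(s_j)\to V^{1/m}$ in $L^{m+1}$. By uniform continuity, the convergence is uniform on $\mathbb R^N$. The limit does not depend on the sequence, which proves the first assertion.

**Step 4. The blow-up set.** The blow-up set is closed and contains $\{V>0\}$, so it contains $\operatorname{supp}V$.

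Let $B$ be a closed ball with centre $x_0$ and radius at most $1$, disjoint from $\operatorname{supp}V$. The pressure $\pi=\frac m{m-1}u^{m-1}$ satisfies $(T-t)\pi\to0$ uniformly on $B$. In terms of the pressure, (4) reads
$$\pi_t=(m-1)\pi\Delta\pi+|\nabla\pi|^2+\tfrac{(m-1)^2}m|x|^\sigma\pi^2 .$$

Consider
$$\bar\pi=\frac{\varepsilon|x-x_0|^4}{T-t}+A(t),\qquad A>0 .$$
On $B$, the right side of the pressure equation evaluated at $\bar\pi$ is at most
$$C_0\Big(\frac{\varepsilon^2|x-x_0|^4}{(T-t)^2}+A^2\Big),$$
where $C_0$ does not depend on $\varepsilon$ or $A$. Choose $\varepsilon=1/C_0$ and $A(t)=1/\big(C_0(2T-t_0-t)\big)$. Then $\bar\pi$ is a positive classical supersolution on $[t_0,T)\times B$.

For $t_0$ close to $T$, we have $\pi\le\bar\pi$ on the parabolic boundary. The weight is bounded on $B$, so the standard comparison principle gives $\pi\le\bar\pi$ in the cylinder. In particular $\pi(t,x_0)\le A(T)<\infty$.

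All these choices are locally uniform in $x_0$. Hence $u$ stays bounded near every point outside $\operatorname{supp}V$. ∎

## References

1. A. Alvino, F. Brock, F. Chiacchio, A. Mercaldo, M. R. Posteraro, *Some isoperimetric inequalities on $\mathbb R^N$ with respect to weights $|x|^\alpha$*, J. Math. Anal. Appl. 451 (2017).
2. D. J. Araújo, A. F. Maia, J. M. Urbano, *Sharp regularity for the inhomogeneous porous medium equation*, J. Anal. Math. 140 (2020).
3. Ph. Bénilan, M. G. Crandall, *Regularizing effects of homogeneous evolution equations*, in Contributions to Analysis and Geometry, Johns Hopkins Univ. Press, 1981.
4. H. Berestycki, L. Nirenberg, *On the method of moving planes and the sliding method*, Bol. Soc. Brasil. Mat. 22 (1991).
5. J. G. Berryman, C. J. Holland, *Stability of the separable solution for fast diffusion*, Arch. Rational Mech. Anal. 74 (1980).
6. L. Caffarelli, R. Kohn, L. Nirenberg, *First order interpolation inequalities with weights*, Compositio Math. 53 (1984).
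7. C. Cortázar, M. del Pino, M. Elgueta, *Uniqueness and stability of regional blow-up in a porous-medium equation*, Ann. Inst. H. Poincaré Anal. Non Linéaire 19 (2002).
8. E. DiBenedetto, *Continuity of weak solutions to a general porous medium equation*, Indiana Univ. Math. J. 32 (1983).
9. J. Dolbeault, M. J. Esteban, M. Loss, M. Muratori, *Symmetry for extremal functions in subcritical Caffarelli–Kohn–Nirenberg inequalities*, arXiv:1605.06373.
10. S. Fan, G.-D. Li, J. Zhang, *Symmetry and symmetry breaking for the general-$p$ Caffarelli–Kohn–Nirenberg inequality*, arXiv:2611.38792.
11. M. García-Huidobro, D. Henao, *On the uniqueness of positive solutions of a quasilinear equation containing a weighted $p$-Laplacian, the superlinear case*, arXiv:math/0608189.
12. R. G. Iagar, Ph. Laurençot, *Classification of radially symmetric solutions to a Hardy–Hénon equation with sublinear absorption and applications*, arXiv preprint, November 2026.
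13. R. G. Iagar, Ph. Laurençot, *A parabolic Hardy–Hénon equation with quasilinear degenerate diffusion*, arXiv:2503.03343.
14. M. K. Kwong, *Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\mathbb R^n$*, Arch. Rational Mech. Anal. 105 (1989).
15. N. Lam, G. Lu, *Sharp constants and optimizers for a class of the Caffarelli–Kohn–Nirenberg inequalities*, arXiv:1510.01224.
16. L. A. Peletier, J. Serrin, *Uniqueness of positive solutions of semilinear equations in $\mathbb R^n$*, Arch. Rational Mech. Anal. 81 (1983).
17. P. Pucci, M. García-Huidobro, R. Manásevich, J. Serrin, *Qualitative properties of ground states for singular elliptic equations with weights*, Ann. Mat. Pura Appl. 185 (2006).
18. P. Pucci, J. Zhang, X. Zhong, *Uniqueness of radial solutions for $m$-Laplacian equations in low dimensions*, arXiv:2511.16129.
19. J. Serrin, M. Tang, *Uniqueness of ground states for quasilinear elliptic equations*, Indiana Univ. Math. J. 49 (2000).
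20. N. Shioji, K. Watanabe, *Uniqueness and nondegeneracy of positive radial solutions of $\operatorname{div}(\rho\nabla u)+\rho(-gu+hu^p)=0$*, Calc. Var. Partial Differential Equations 55 (2016).
21. E. Yanagida, *Uniqueness of positive radial solutions of $\Delta u+g(r)u+h(r)u^p=0$ in $\mathbb R^n$*, Arch. Rational Mech. Anal. 115 (1991).
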